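\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

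\title{Uniqueness implies stability in incomplete data tomography\\
with applications to the interior problem and sonar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Radon transform in $\R^n$ when the data are given on an arbitrary open set of hyperplanes and the object is supported in a given compact convex set. We prove that if the data determine the object at all, then they determine it with logarithmic stability, and they determine its visible part with H\"older stability. The logarithmic rate is optimal when some singularity is invisible. In the plane we construct, for every data set with uniqueness, cutoffs that lead to an exact reconstruction formula. As an application, the interior problem is H\"older stable, with no knowledge of the object inside the region of interest, whenever no ellipse fits between that region and the support. We also apply our results to sonar with arbitrary recording windows.
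\end{abstract}

\section{Introduction}

A tomographic scanner often measures the Radon transform $Rf$ on only a part, $A$, of the data space. The angular range may be restricted, the detector may be too short, or some rays may be blocked. One then has to ask whether the data determine $f$ and, if they do, how errors in the data affect the reconstruction. The second question is the subject of this article. In general, injectivity of a compact operator implies no particular rate of stability. Uniqueness gives Lipschitz stability if all singularities of the object are visible in the data, by a standard compactness argument, but this argument fails as soon as some of them are invisible.

Stability has therefore been analyzed one geometry at a time. The classical problems are treated in \cite[Chapter VI]{Natterer}, and the singular values of the limited angle transform in \cite{Louis}. Logarithmic estimates for the local support theorem were proved by Caro, Dos Santos Ferreira and Ruiz \cite{CDR}, see also Andersson and Boman \cite{AB}. H\"older estimates in a region of interest are known for data that reduce to a truncated Hilbert transform \cite{DNCK,ADK}. The survey \cite{CD} collects geometries that allow stable region of interest reconstruction. In the other direction, Koch, R\"uland and Salo \cite{KRS} show that invisible singularities force instability. To our knowledge, the following problem has remained open, even in the plane.
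\begin{quote}
\emph{Suppose that an arbitrary set of incomplete data determines the object. How stable is the reconstruction, and which parts of the object can be recovered at a H\"older rate?}
\end{quote}

A recent theorem of H\"agg \cite{Hagg} shows that the known geometries do not exhaust the problem. Following work of Boman \cite{Boman}, he proved that the planar interior problem has a unique solution unless an ellipse fits between the region of interest and the support. In this situation no projection is complete, the object is not known on any part of the region of interest, and the measured lines are separated from the lines that miss the object. Thus the continuation arguments behind the estimates above have no place to start.

In this article, we solve the problem for all open sets of hyperplanes and all compact convex supports, in every dimension. Uniqueness always implies a logarithmic estimate (Theorem \ref{thm:main}). It also implies H\"older estimates at all visible points of phase space, and these fail at all invisible points inside the support (Theorem \ref{thm:visible}).

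Our argument shares one step with the approach of Frikel and Quinto \cite{FQ}, which was extended to general data sets in \cite{FQ2,BFJQ}. They write the incomplete data as a product $\chi_ARf$, follow the cutoff through the reconstruction, and remove the resulting artifacts by changing the cutoff. Their analysis is carried out modulo smooth functions, and so it does not address stability. We use the same splitting into $\chi_ARf$ and $(1-\chi_A)Rf$, but we calculate modulo exponentially small errors. This controls the visible high frequencies. The main new step concerns the low frequencies. We show that, if they are not H\"older stable, then one can construct a Stein manifold whose holomorphic functions produce a nonzero object with no data at all. In the plane we also find cutoffs, analogous to those used for artifact reduction in \cite{FQ}, for which the reconstruction converges to $f$ itself (Theorem \ref{thm:cutoff}).

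Section \ref{sect:prelim} contains notation and the theorems we quote. In Section \ref{sect:strategy} we state the key result, Theorem \ref{thm:key}, and describe the strategy of its proof. The stability theorems and their applications are in Section \ref{sect:results}. Section \ref{sect:example} gives an explicit cutoff for an interior problem, and Section \ref{sect:conclusions} discusses the scope of the method. The longer proofs are in the Appendix.

\section{The Radon Transform and Riemann Domains}\label{sect:prelim}

For distributions and the Paley--Wiener--Schwartz theorem we refer to \cite{Ho1}, for the Radon transform and its support theorem to \cite{Helgason,Natterer}, and for several complex variables to \cite{Ho2,JP}.

Let $n\geq2$ and $\Xi=S^{n-1}\times\R$. For $(\theta,s)\in\Xi$, $Rf(\theta,s)$ is the integral of $f$ over the hyperplane $x\cdot\theta=s$. If $f\in\Ec'(\R^n)$, then $Rf(\theta,\cdot)$ is a compactly supported distribution that depends continuously on $\theta$. With $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$ we have
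\begin{equation}\label{slice}
\int Rf(\theta,s)e^{-i\sigma s}\dd s=\hat f(\sigma\theta),\qquad
\ip{f}{h}=c_n\ip{Rf}{|D_s|^{n-1}Rh},\qquad c_n=\tfrac12(2\pi)^{1-n},
\end{equation}
where the brackets are $L^2$ inner products.

Throughout, $K\subset\R^n$ is a nonempty compact convex set, $K_\eps$ is its closed $\eps$-neighborhood, and $\rho$ is chosen so that $K_1\subset\{|x|\leq\rho\}$. A \emph{data set} is an open set $A\subset\Xi$ that is invariant under $(\theta,s)\mapsto(-\theta,-s)$. The letters $C$ and $c$ denote positive constants that may change from line to line.

\begin{definition}
A \emph{ghost} for $(K,A)$ is a nonzero distribution $f$ supported in $K$ with $Rf=0$ on $A$. We say that \emph{uniqueness holds} for $(K,A)$ if there is no ghost.
\end{definition}

\begin{definition}[cf.\ \cite{Quinto,FQ}]
The \emph{visible set} is
\[\Vc_A=\{(x,\theta)\in\R^n\times S^{n-1}:(\theta,x\cdot\theta)\in A\}.\]
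We call $(x,\theta)$ \emph{invisible} if $(\theta,x\cdot\theta)$ is not in the closure of $A$.
\end{definition}

We measure the part of $f$ near $(x,\theta)$ by its inner products with the wave packets
\[e_{x,\theta,\lambda}(y)=\exp\big(i\lambda\theta\cdot(y-x)-\lambda|y-x|^2/2\big),\qquad\lambda\geq1.\]

Put $m=n+1$ and write points of $\C^m$ as $\ell=(\zeta,z)\in\C^n\times\C$. The set $K\cdot\zeta=\{x\cdot\zeta:x\in K\}\subset\C$ is compact and convex. Let
\[D=\{(\zeta,z)\in\C^m:z\notin K\cdot\zeta\}.\]
This set is open and invariant under multiplication by $\C\setminus\{0\}$. It is connected, because its fibers over $\zeta$ are connected and meet the connected subset $|z|>\rho|\zeta|$. The \emph{Fantappi\`e transform} (see \cite{APS})
\[G_f(\zeta,z)=\int\frac{f(x)}{z-x\cdot\zeta}\dd x\]
of a function supported in $K$ is holomorphic on $D$ and homogeneous of degree $-1$.

Let $\norm{\ell}$ be the maximum norm and $P(\ell,r)$ the open polydisc with center $\ell$ and radius $r$. A \emph{Riemann domain} is a connected Hausdorff space $X$ with a local homeomorphism $\pi:X\to\C^m$. It inherits a complex structure and a volume element $\mathrm{d}V$ from $\C^m$. The \emph{boundary distance} $d(p)$ is the supremum of all $r$ for which $\pi$ has a continuous section over $P(\pi(p),r)$ through $p$. If $d$ is finite, then it is $1$-Lipschitz along such sections.

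\begin{theorem}[Oka \cite{Oka}, see {\cite[Chapter 2]{JP}}]\label{thm:oka}
A Riemann domain on which $-\log d$ is plurisubharmonic is a Stein manifold.
\end{theorem}

\begin{theorem}[H\"ormander's estimate, see {\cite[Chapter 5]{Demailly}}]\label{thm:L2}
Let $X$ be a Stein manifold of dimension $m$ with a K\"ahler form $\omega$, and let $\Phi$ be plurisubharmonic with $i\partial\db\Phi\geq\omega$. If $v$ is a $\db$-closed $(m,1)$-form with $\int|v|_\omega^2e^{-\Phi}\dd V_\omega<\infty$, then $v=\db u$ for an $(m,0)$-form $u$ with $\int|u|_\omega^2e^{-\Phi}\dd V_\omega<\infty$.
\end{theorem}

The last integral does not depend on $\omega$. We also use the fact that on a bounded convex open set $V\subset\C^m$, every $\db$-closed $(0,1)$-form $v\in L^2(V)$ equals $\db u$ with $\norm{u}_{L^2(V)}\leq C_V\norm{v}_{L^2(V)}$ \cite[Theorem 4.4.2]{Ho2}.

\section{General Strategy}\label{sect:strategy}

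If a H\"older estimate fails, there are objects $f_j$ whose data have size $e^{-N_j}$, while $G_{f_j}$ is not exponentially small on that scale. However, $G_{f_j}$ may still tend to zero, so one cannot expect to obtain a ghost as a limit of the $f_j$. Instead, we continue the whole sequence analytically, modulo exponentially small sequences. Quotients of this kind are standard in analytic microlocal analysis \cite{Sjostrand}.

\begin{definition}
Fix numbers $N_j\to\infty$ and let $U\subset\C^m$ be open. A sequence $(h_j)$ is \emph{admissible} on $U$ if, on every open $U'\Subset U$, the $h_j$ are defined, holomorphic and uniformly bounded for large $j$. It is \emph{small} on $U$ if, in addition, for every such $U'$ there are $C,c>0$ with $\sup_{U'}|h_j|\leq Ce^{-cN_j}$ for large $j$. Two sequences that are admissible near $\ell$ define the same \emph{germ} at $\ell$ if their difference is small near $\ell$.
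\end{definition}

Let $\Gc$ be the set of all germs and $\pi:\Gc\to\C^m$ the projection. We give $\Gc$ the sheaf topology, in which the germs of an admissible sequence on an open set form an open set. Then $\pi$ is a local homeomorphism.

\begin{lemma}\label{lem:germs}
\begin{enumerate}[\rm(i)]
\item An admissible sequence on a connected open set $U$ that is small near one point is small on $U$. Consequently, $\Gc$ is Hausdorff, its connected components are Riemann domains, and the zero germs form one component.
\item A continuous section of $\Gc$ over a neighborhood of a closed polydisc is represented near that polydisc by a single admissible sequence.
\item If $X$ is a component of $\Gc$ on which $d$ is finite, then $-\log d$ is plurisubharmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For concentric polydiscs $P_1\Subset P_2\Subset P_3\Subset U$, the three circles theorem on lines through the center gives
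\[\sup_{P_2}|h_j|\leq\big(\sup_{P_1}|h_j|\big)^\kappa\big(\sup_{P_3}|h_j|\big)^{1-\kappa}\]
with $\kappa>0$ independent of $j$. So smallness propagates along chains of polydiscs. In particular, two sequences on a polydisc define the same germ everywhere or nowhere. This gives the remaining assertions.

(ii) Let $V$ be a slightly larger open polydisc. Cover $\overline V$ by finitely many polydiscs $U_\nu$ on which the section is represented by $(h_j^\nu)$. Choose $\chi_\nu\in C_c^\infty(U_\nu)$ with $\sum\chi_\nu=1$ near $\overline V$, and put $b_j=\sum\chi_\nu h_j^\nu$. On $U_k\cap\overline V$,
\[b_j-h_j^k=\sum_\nu\chi_\nu(h_j^\nu-h_j^k),\qquad \db b_j=\sum_\nu(h_j^\nu-h_j^k)\db\chi_\nu.\]
Both are $O(e^{-cN_j})$ on compact subsets, so $\db b_j=O(e^{-cN_j})$ on $\overline V$. Solve $\db u_j=\db b_j$ with $\norm{u_j}_{L^2(V)}\leq Ce^{-cN_j}$. Then $b_j-u_j-h_j^k$ is holomorphic on $U_k\cap V$, and it is small by the mean value inequality. Thus $(b_j-u_j)$ represents the section on $V$.

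(iii) We follow the Cartan--Thullen argument, with Taylor series truncated at an order proportional to $N_j$. The assertion is local. So let $(h_j)$ be admissible on a polydisc $U$ with germs in $X$, let $\ell(\tau)$, $|\tau|\leq1$, be an affine disc in $U$, and let $p(\tau)$ be the germ at $\ell(\tau)$. Let $q$ be a polynomial such that
\begin{equation}\label{dq}
d(p(\tau))\geq|e^{q(\tau)}|
\end{equation}
for $|\tau|=1$. It suffices to prove \eqref{dq} for $|\tau|<1$.

Fix $0<t<t'<1$ and let $|\tau_0|=1$. By (ii), $p(\tau_0)$ is represented by a bounded sequence $(k_j)$ on $P(\ell(\tau_0),t'|e^{q(\tau_0)}|)$. For $\tau$ near $\tau_0$, apply Cauchy's inequalities to $k_j$ on $P(\ell(\tau),t|e^{q(\tau)}|)$, and to $h_j-k_j$ on a polydisc of fixed small radius. Since the circle is compact, we get for all large $j$ and all multi-indices $\alpha$
\begin{equation}\label{taylor}
\Big|\frac{\partial^\alpha h_j(\ell(\tau))}{\alpha!}\big(te^{q(\tau)}\big)^{|\alpha|}\Big|\leq C+C^{|\alpha|+1}e^{-cN_j},\qquad|\tau|=1.
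\end{equation}
By the maximum principle, \eqref{taylor} holds for $|\tau|\leq1$. Choose $\kappa>0$ so that its right side is bounded for $|\alpha|\leq\kappa N_j$. Fix $\tau$, and let $S_j$ be the Taylor polynomial of $h_j$ at $\ell(\tau)$ of degree $\lfloor\kappa N_j\rfloor$. By \eqref{taylor}, $(S_j)$ is admissible on $P(\ell(\tau),t|e^{q(\tau)}|)$. Near $\ell(\tau)$ we have $|h_j-S_j|\leq C\sum_{|\alpha|>\kappa N_j}2^{-|\alpha|}$, so $(S_j)$ represents $p(\tau)$. Hence $d(p(\tau))\geq t|e^{q(\tau)}|$, and we let $t\to1$.
\end{proof}

Our key theorem says that approximate ghosts with non-negligible Fantappi\`e transforms give rise to an exact ghost.

\begin{theorem}\label{thm:key}
Let $N_j\to\infty$, and let $f_j\in C^2(\R^n)$ satisfy $\supp f_j\subset K_{1/j}$ and $\norm{f_j}_{C^2}\leq1$. Assume that for every compact $A'\subset A$ we have $\norm{Rf_j}_{L^2(A')}\leq e^{-N_j}$ for large $j$. If $(G_{f_j})$ is not small on $D$, then there is a ghost for $(K,A)$.
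\end{theorem}

The proof, which is in the Appendix, has the following steps.
\begin{enumerate}[(a)]
\item The jump of $G_{f_j}$ across a real hyperplane is a multiple of $Rf_j$. On $A$ the jump is exponentially small, so the germs of $(G_{f_j})$ continue across $A$.
\item Let $X$ be the component of $\Gc$ that contains these germs. Homogeneity prevents $X$ from having a point above $0$. By Lemma \ref{lem:germs}, $X$ is Stein.
\item Theorem \ref{thm:L2} provides a holomorphic function on $X$ that is homogeneous of degree $-1$ and has polynomial growth at the boundary.
\item This function is the Fantappi\`e transform of a distribution supported in $K$. It has no jump across $A$, so the distribution is a ghost.
\end{enumerate}
Steps (b) and (c) are modeled on the theorem of Fujita and Takeuchi \cite{Fujita,Takeuchi} that a locally pseudoconvex domain over projective space is either the whole space or Stein.

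\section{Characterization of Stability for Incomplete Data}\label{sect:results}

\subsection{Arbitrary sets of hyperplanes}

\begin{theorem}[Uniqueness and Stability]\label{thm:main}
Let $K\subset\R^n$ be compact and convex and let $A$ be a data set. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item Uniqueness holds for $(K,A)$.
\item There are $\eps>0$, a compact set $A'\subset A$, $C>0$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{low}
|\hat f(\xi)|\leq Ce^{C|\xi|}\,\norm{Rf}_{L^2(A')}^\gamma\norm{f}_{L^2}^{1-\gamma}
\end{equation}
for all $\xi\in\R^n$ and all $f\in L^2(\R^n)$ supported in $K_\eps$.
\item There are $\eps>0$ and a compact set $A'\subset A$ such that, for every $\mu>0$,
\begin{equation}\label{log}
\norm{f}_{L^2}\leq\frac{C_\mu M}{\big(\log(2+M/\delta)\big)^\mu}
\end{equation}
whenever $M,\delta>0$, $\supp f\subset K_\eps$, $\norm{f}_{H^\mu}\leq M$ and $\norm{Rf}_{L^2(A')}\leq\delta$.
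\end{enumerate}
\end{theorem}

In particular, uniqueness always survives a small enlargement of the support, and it always holds for some compact part of the data. The next theorem shows where \eqref{log} can be improved.

\begin{theorem}[Visible and Invisible Parts]\label{thm:visible}
Assume that uniqueness holds for $(K,A)$, and let $\mu>0$.
\begin{enumerate}[\rm(a)]
\item For each compact $V\subset\Vc_A$ there are $C>0$ and $\gamma\in(0,1)$ such that all $f\in L^2$ supported in $K$ satisfy
\begin{equation}\label{packet}
\sup_{(x,\theta)\in V,\ \lambda\geq1}|\ip{f}{e_{x,\theta,\lambda}}|\leq C\norm{Rf}_{L^2(A)}^\gamma\norm{f}_{L^2}^{1-\gamma}.
\end{equation}
\item Let $Q\subset\R^n$ be compact, and assume that every hyperplane meeting $Q$ is in $A$. Then there are $C>0$ and $\gamma\in(0,1)$ such that all $f\in H^\mu$ supported in $K$ satisfy
\begin{equation}\label{roi}
\norm{f}_{L^2(Q)}\leq C\norm{Rf}_{L^2(A)}^\gamma\norm{f}_{H^\mu}^{1-\gamma}.
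\end{equation}
\item Let $(x,\theta)$ be invisible with $x\in\intt K$, and let $Q$ be a neighborhood of $x$. Then \eqref{packet} with $V=\{(x,\theta)\}$ and \eqref{roi} fail for every $C$ and $\gamma$. Moreover, the exponent $\mu$ of the logarithm in \eqref{log} cannot be increased, even if the left side is replaced by $\norm{f}_{L^2(Q)}$ and $A'$ by $A$.
\end{enumerate}
\end{theorem}

Part (c) is a standard wave packet construction, cf.\ \cite{KRS}. We include it to show that the other estimates are sharp. The passage from a bound such as \eqref{low} to logarithmic and H\"older estimates is in the spirit of John \cite{John}.

\begin{remark}\label{rem:tikhonov}
These rates are attained by a linear method. Let $f$ be supported in $K$ with $\norm{f}_{H^\mu}\leq M$, and let $\norm{g-Rf}_{L^2(A)}\leq\delta$. Let $f_\delta$ minimize
\[\norm{Rh-g}_{L^2(A)}^2+(\delta/M)^2\norm{h}_{H^\mu}^2\]
among all $h$ supported in $K$. Comparison with $h=f$ gives $\norm{f_\delta-f}_{H^\mu}\leq3M$ and $\norm{R(f_\delta-f)}_{L^2(A)}\leq3\delta$. So both theorems apply to $f_\delta-f$.
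\end{remark}

\subsection{Planar x-ray tomography (exact cutoffs and the interior problem)}

Let $n=2$ and $\theta=(\cos\phi,\sin\phi)$. After a dilation, $K$ lies in the open unit disk $\Omega$. The set of missing data is the compact set
\[Z=\{(\theta,s)\in\Xi\setminus A:s\in K\cdot\theta\}.\]
We use the filtered backprojection operators
\[B_Jg(x)=\frac1{2\pi^2}\sum_{k=0}^J(k+1)\int_0^{2\pi}\!\!\int_{-1}^1g(\theta,s)\,U_k(s)U_k(x\cdot\theta)\dd s\dd\phi,\]
where $U_k$ is the Chebyshev polynomial of the second kind. For complete data, $B_JRf$ is the orthogonal projection $\Pi_Jf$ of $f\in L^2(\Omega)$ onto the polynomials of degree at most $J$ \cite{LS,Xu}. Let $\Pc$ be the algebra of complex polynomials in the two functions
\[u=e^{2i\phi},\qquad v=se^{i\phi}.\]

\begin{theorem}[Removal of Artifacts]\label{thm:cutoff}
If uniqueness holds for $(K,A)$, then there is a $q\in1+u\Pc$ with $|q|\leq1/2$ on $Z$. For any such $q$ and $J\geq1$, define the cutoff
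\[\psi_J=1-(1-q^J)^{J+1}.\]
Then every $f\in L^2$ supported in $K$ satisfies
\[\sup_\Omega\big|B_J(\psi_J\chi_ARf)-\Pi_Jf\big|\leq CJ^52^{-J}\norm{f}_{L^2}.\]
In particular, $B_J(\psi_J\chi_ARf)\to f$ in $L^2(\Omega)$.
\end{theorem}

The smooth cutoffs of \cite{FQ} vanish on the missing data. The $\psi_J$ are only exponentially small there, and in exchange they do not alter the reconstruction from complete data at all.

We now turn to the interior problem. By an ellipse we mean a closed solid ellipse. We use the following case of H\"agg's theorem \cite{Hagg}. Let $D_0\Subset D_1$ be nonempty bounded open convex sets in the plane. There is a nonzero function in $C_c^\infty(D_1)$ with zero integral over every line meeting $D_0$ if and only if some ellipse $E$ satisfies $\overline{D_0}\subset E\subset D_1$.

\begin{corollary}[Interior Problem]\label{cor:interior}
Let $K\subset\R^2$ be compact and convex, let $U\Subset\intt K$ be nonempty, open and convex, and let $A$ be the set of lines meeting $U$. Assume that no ellipse $E$ satisfies $U\subset E\subset K$. Then \eqref{log} holds, the H\"older estimate \eqref{roi} holds for every compact $Q\subset U$, and Theorem \ref{thm:cutoff} recovers $f$ on all of $K$.
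\end{corollary}

\begin{proof}
We only need to exclude ghosts. Let $D_0\Subset U$ be open and convex and let $\eps>0$. A sufficiently fine mollification of a ghost is a nonzero function in $C_c^\infty(\intt K_\eps)$ with zero integral over the lines meeting $D_0$. So there is an ellipse between $D_0$ and $K_\eps$. As $D_0$ exhausts $U$ and $\eps\to0$, a subsequence of these ellipses converges to an ellipse between $U$ and $K$.
\end{proof}

\subsection{Sonar (spherical means with arbitrary recording windows)}

Write $x=(x',x_n)$. For $f$ supported in the half space $x_n>0$, let $\Mc f(y,r)$ be the mean of $f$ over the sphere with center $(y,0)$ and radius $r$. We allow any open set $W\subset\R^{n-1}\times(0,\infty)$ of centers and radii. For example, each detector may record during its own collection of time intervals.

\begin{corollary}[Sonar]\label{cor:sonar}
Let $B$ be a closed ball in $\{x_n>0\}$. Assume that no nonzero distribution supported in $B$ has $\Mc f=0$ on $W$. Then \eqref{log} holds whenever $\supp f\subset B$, $\norm{f}_{H^\mu}\leq M$ and $\norm{\Mc f}_{L^2(W)}\leq\delta$.
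\end{corollary}

\begin{proof}
We use the classical change of variables $\Psi(x)=(x',|x|^2)$, which is a diffeomorphism of the half space onto $\{(x',t):t>|x'|^2\}$. If $B$ has center $b$ and radius $r_0$, then $K=\Psi(B)$ is given by
\[t-2b'\cdot x'+|b|^2-r_0^2\leq2b_n\sqrt{t-|x'|^2}.\]
The right side is concave, so $K$ is convex. Define $F$ by $F(\Psi(x))=f(x)/(2x_n)$. Since $|x-(y,0)|^2=t-2y\cdot x'+|y|^2$, the mean $\Mc f(y,r)$ is a smooth positive multiple of $RF(\theta,s)$, where
\[(\theta,s)=(1+4|y|^2)^{-1/2}\big((-2y,1),\,r^2-|y|^2\big).\]
The map $(y,r)\mapsto(\theta,s)$ is a diffeomorphism onto an open subset of $\Xi$. Let $A$ be the union of the image of $W$ and its negative. Then uniqueness holds for $(K,A)$, and we apply Theorem \ref{thm:main} to $F$. On compact sets these changes of variables preserve the norms up to constants.
\end{proof}

\section{An Example}\label{sect:example}

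We give an explicit cutoff for $K=[-1,1]^2$ and the lines meeting $U=(-0.9,0.9)^2$. The algebra $\Pc$ is invariant under dilations, so we need not rescale $K$ to find $q$. Put $a=\cos4\phi$ and $y=|\sin2\phi|=\sqrt{(1-a)/2}$. The missing data are described by
\[0.81(1+y)\leq s^2\leq1+y.\]
Let
\[h=uv^2-\tfrac32u^2+\tfrac1{10}u^4,\qquad\text{so that}\qquad\re h=(s^2-1.5)a+0.2a^2-0.1.\]
If $0\leq a\leq1$, then $y\leq0.71-0.35a$, and on $Z$
\[\re h\leq0.21a-0.15a^2-0.1<-0.02.\]
If $-1\leq a\leq0$, then $y\geq0.7+0.3|a|$ by concavity, and on $Z$
\[\re h\leq0.123|a|-0.043a^2-0.1\leq-0.02.\]
Since $|h|\leq1$ on $Z$, it follows that $|1+h/50|^2\leq1-1/2500$ there. So a power of $1+h/50$ can be used as $q$ in Theorem \ref{thm:cutoff}. This gives an explicit inversion formula for a problem in which every projection is truncated on both sides. We have not optimized the constants. These cutoffs are very large on parts of $A$, and for noisy data one should use Remark \ref{rem:tikhonov}.

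\section{Concluding Remarks}\label{sect:conclusions}

For an open set of hyperplanes and a convex support there are only two possibilities. Either there is a ghost, or the problem is logarithmically stable and its visible part is H\"older stable. Thus any uniqueness theorem for distributions in this setting, however it is proved, yields stability estimates. The set of visible singularities, which is defined modulo smooth functions, also describes where H\"older stability holds, apart from the hyperplanes on the boundary of $A$.

The proof of \eqref{low} is by contradiction and gives no value for $\gamma$. It also uses the fact that every holomorphic function on $D$ with the right homogeneity and growth is a Fantappi\`e transform. For this reason we make no claim about non-convex supports, weighted transforms, or the line transform in dimensions $n\geq3$.

\appendix
\section{Proofs of Theorems \ref{thm:key}, \ref{thm:main}, \ref{thm:visible}, and \ref{thm:cutoff}}

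\begin{proof}[Proof of Theorem \ref{thm:key}]
Write $G_j=G_{f_j}$. This sequence is admissible on $D$. Let $\g(\ell)$ be its germ at $\ell\in D$, and let $X$ be the component of $\Gc$ that contains $\g(D)$. By hypothesis and Lemma \ref{lem:germs}(i), $X$ contains no zero germ. We go through the steps listed in Section \ref{sect:strategy}.

\medskip
\emph{Step (a).} Fix $(\theta_0,s_0)\in A$. We claim that there is a continuous section $\g_0$ of $X$ over a complex neighborhood of $(\theta_0,s_0)$ such that
\begin{equation}\label{across}
\g_0(\theta_0,z)=\g(\theta_0,z)\quad\text{for all non-real $z$ near $s_0$}.
\end{equation}

Choose an invertible real $m\times m$ matrix $L$ whose columns lie in the cone $\{(\eta,y):y>\rho|\eta|\}$ and add up to a positive multiple of $(0,1)$. Introduce coordinates $w\in\C^m$ by $(\zeta,z)=(\theta_0,s_0)+Lw$. After scaling $L$, we may assume that $|\zeta|\geq1/2$ for $\norm{w}\leq4$, and that $(\zeta,z)/|\zeta|\in A$ if in addition $w$ is real. On the wedges
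\[W_\pm=\{\norm{w}<4:\pm\im w_k>0\text{ for all }k\}\]
we have $\pm\im z>\rho|\im\zeta|$, and $G_j$ is given, respectively, by
\[G_j^+=-i\int_0^\infty e^{i\sigma z}\hat f_j(\sigma\zeta)\dd\sigma,\qquad
G_j^-=i\int_{-\infty}^0e^{i\sigma z}\hat f_j(\sigma\zeta)\dd\sigma.\]
Since $|\hat f_j(\sigma\zeta)|\leq C(1+|\sigma|)^{-2}e^{\rho|\sigma||\im\zeta|}$, the functions $G_j^\pm$ are continuous and uniformly bounded on $\overline{W_\pm}$. By \eqref{slice}, their difference at real $w$ is
\[I_j(w)=G_j^+(w)-G_j^-(w)=-2\pi i\,|\zeta|^{-1}Rf_j\big(\zeta/|\zeta|,z/|\zeta|\big).\]
The functions $Rf_j$ are uniformly Lipschitz, and they are exponentially small in $L^2$ on compact subsets of $A$. Hence they are exponentially small in the maximum norm on such sets. So the $I_j$ are uniformly Lipschitz, and $\eps_j:=\sup|I_j|\leq Ce^{-cN_j}$.

We now use the analytic discs from Rudin's proof of the edge-of-the-wedge theorem \cite{Rudin}. For $\norm{w}<1/2$ and $|\tau|\leq1$ let $\Lambda(w,\tau)$ have the components
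\[\Lambda_k=\frac{w_k+\tau}{1+\tau w_k},\qquad\text{so that}\qquad
\im\Lambda_k=\frac{(1-|\tau|^2)\im w_k+(1-|w_k|^2)\im\tau}{|1+\tau w_k|^2}.\]
Then $\norm{\Lambda}\leq3$ and $\Lambda(w,0)=w$. If $\pm\im\tau>0$, and either $|\tau|=1$ or $w$ is real, then $\Lambda(w,\tau)\in W_\pm$. Therefore the functions
\[F_j(w)=\frac1{2\pi}\int_0^{2\pi}G_j\big(\Lambda(w,e^{i\alpha})\big)\dd\alpha\]
are holomorphic and uniformly bounded for $\norm{w}<1/2$.

Let $w$ be real. Cauchy's formula on the upper and the lower half disc gives
\[G_j^+(w)-F_j(w)=\lim_{\eta\to0^+}\frac1{2\pi i}\int_{-1}^1\frac{I_j(\Lambda(w,t))}{t-i\eta}\dd t.\]
We have $|I_j(\Lambda(w,t))-I_j(w)|\leq\min(2\eps_j,C|t|)\leq C(\eps_j|t|)^{1/2}$ and $|\int_{-1}^1(t-i\eta)^{-1}\dd t|\leq\pi$. It follows that $|G_j^\pm(w)-F_j(w)|\leq C\eps_j^{1/2}$ for real $w$.

Next let $w=a+ib\in W_\pm$ with $\norm{w}<1/8$. The function $\tau\mapsto(G_j^\pm-F_j)(a+2\tau b)$ is holomorphic and uniformly bounded on the upper half of the unit disc, and it is $O(\eps_j^{1/2})$ on the diameter. The two constants theorem at $\tau=i/2$ shows that
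\[|G_j-F_j|\leq Ce^{-cN_j}\quad\text{on }(W_+\cup W_-)\cap\{\norm{w}<1/8\}.\]
Let $\g_0$ be the section defined by $(F_j)$ over $\norm{w}<1/8$. It agrees with $\g$ on both wedges, so it takes its values in $X$. The point $(\theta_0,z)$ has coordinates $w=c(z-s_0)(1,\dots,1)$ with $c>0$. This proves \eqref{across}.

\medskip
\emph{Step (b).} Let $E=1+\sum_k\ell_k\,\partial/\partial\ell_k$. By Cauchy's inequalities, $E$ induces a continuous map of $\Gc$ into itself. Since $EG_j=0$ and $X$ is connected, $E$ maps $X$ into the component of zero germs. For a holomorphic function $h$,
\begin{equation}\label{euler}
\frac{\mathrm{d}}{\mathrm{d}t}\big(t\,h(t\ell)\big)=(Eh)(t\ell).
\end{equation}
If $(h_j)$ represented a point of $X$ above $0$, then $h_j(\ell)=\int_0^1(Eh_j)(t\ell)\dd t$ would be small near $0$. This is impossible, so $0\notin\pi(X)$ and
\[d(p)\leq\norm{\pi(p)}<\infty.\]
By Lemma \ref{lem:germs}(iii) and Theorem \ref{thm:oka}, $-\log d$ is plurisubharmonic and $X$ is Stein.

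For $t\in\C\setminus\{0\}$, the substitution $(h_j)\mapsto(t^{-1}h_j(\cdot/t))$ defines a homeomorphism $T_t$ of $\Gc$ with $\pi\circ T_t=t\pi$ and $T_tT_{t'}=T_{tt'}$. Since $T_t\g(\ell)=\g(t\ell)$, it preserves $X$, and $d(T_tp)=|t|d(p)$. If $\mathbf h$ is any continuous section of $X$ near $\ell_0$, then integration of \eqref{euler} from $1$ to $1/t$ shows that $T_t\mathbf h(\ell)=\mathbf h(t\ell)$ for $(t,\ell)$ near $(1,\ell_0)$. Together with the group law, this shows that $(t,p)\mapsto T_tp$ is a holomorphic action on $X$.

\medskip
\emph{Step (c).} We use a singular weight as in Bombieri \cite{Bombieri}. Fix $p_0\in X$, and let $\chi$ be a smooth function that equals one near $p_0$ and has compact support in an open set on which $\pi$ is injective. Apply Theorem \ref{thm:L2} with
\[\omega=i\partial\db\log(1+|\pi|^2),\qquad\Phi=-2\log d+2m\log|\pi-\pi(p_0)|+\log(1+|\pi|^2)\]
to the form $\db\chi\wedge\mathrm{d}\pi_1\wedge\dots\wedge\mathrm{d}\pi_m$. Note that $\Phi$ is bounded on the support of this form. We obtain a function $u$ with $\db u=\db\chi$ and $\int|u|^2e^{-\Phi}\dd V<\infty$. Since $e^{-\Phi}$ is not integrable at $p_0$, we have $u(p_0)=0$. So $F=\chi-u$ is holomorphic, $F(p_0)=1$, and
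\begin{equation}\label{weighted}
\int_X|F|^2d^2(1+|\pi|^2)^{-m-1}\dd V<\infty.
\end{equation}
For some integer $k$, the holomorphic function
\[F^{(k)}(p)=\frac1{2\pi}\int_0^{2\pi}F(T_{e^{i\alpha}}p)e^{-ik\alpha}\dd\alpha\]
is not identically zero. It satisfies \eqref{weighted}, because the weight is invariant under the maps $T_{e^{i\alpha}}$. The relation $F^{(k)}\circ T_t=t^kF^{(k)}$ holds for $|t|=1$, and hence for all $t\neq0$. By scaling, the part of the integral \eqref{weighted} for $F^{(k)}$ over $2^l\leq|\pi|<2^{l+1}$, $l\geq0$, is at least $c\,2^{2kl}$. Therefore $k\leq-1$.

If $|\pi(p)|=1$, the mean value inequality on the polydisc of radius $d(p)/2$ and \eqref{weighted} give $|F^{(k)}(p)|\leq Cd(p)^{-m-1}$. Let $\widetilde H=\pi_m^{-k-1}F^{(k)}$, which is holomorphic on $X$, and put $H=\widetilde H\circ\g$. Then $H$ is holomorphic on $D$ and homogeneous of degree $-1$. It is not identically zero because $X$ is connected. Since $\g$ is a section over $D$,
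\begin{equation}\label{growth}
|H(\ell)|\leq C|\ell|^m\dist(\ell,\C^m\setminus D)^{-m-1}.
\end{equation}

\medskip
\emph{Step (d).} Define
\[Y(\zeta)=\frac1{2\pi i}\oint e^{-iz}H(\zeta,z)\dd z,\]
where the contour goes once around $K\cdot\zeta$. Using large circles, we see that $Y$ is entire. Now take the contour at distance one from the convex set $K\cdot\zeta$. Its length is at most $C(1+|\zeta|)$. On it, the distance from $(\zeta,z)$ to $\C^m\setminus D$ is bounded below independently of $\zeta$. So \eqref{growth} gives
\[|Y(\zeta)|\leq C(1+|\zeta|)^{m+1}\exp\big(\max_{x\in K}x\cdot\im\zeta\big).\]
By the Paley--Wiener--Schwartz theorem, $Y=\hat f$ for a distribution $f$ supported in $K$.

For $\theta\in S^{n-1}$, homogeneity gives $\hat f(\sigma\theta)=\frac1{2\pi i}\oint e^{-i\sigma z}H(\theta,z)\dd z$. By \eqref{slice}, the moments of $Rf(\theta,\cdot)$ are therefore the Laurent coefficients of $H(\theta,\cdot)$ at infinity. Also $H(\theta,z)=z^{-1}H(\theta/z,1)$ vanishes at infinity. Hence
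\begin{equation}\label{cauchy}
H(\theta,z)=\int\frac{Rf(\theta,s)}{z-s}\dd s,\qquad z\notin K\cdot\theta,
\end{equation}
where the integral denotes the action of a distribution. If $f$ were zero, then $H(\zeta,1)$ would vanish for small real $\zeta$, and so $H$ would vanish identically. Thus $f\neq0$.

Finally, let $(\theta_0,s_0)\in A$. By \eqref{across}, the function $\widetilde H(\g_0(\theta_0,z))$ is holomorphic near $s_0$ and equals $H(\theta_0,z)$ on both sides of the real axis. By \eqref{cauchy}, the jump of $H(\theta_0,\cdot)$ across the axis is $-2\pi iRf(\theta_0,\cdot)$. So $Rf(\theta_0,\cdot)=0$ near $s_0$. This holds at every point of $A$, and $f$ is a ghost.
\end{proof}

\bigskip
\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). Let $A_j$ be compact subsets of $A$ that increase and whose interiors cover $A$. For $f$ supported in $K_1$ put
\[a(f)=\sup\{|G_f(\zeta,1)|:\zeta\in\C^n,\ |\zeta|\leq1/(2\rho)\}.\]
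We claim that there is a $j\geq2$ such that
\begin{equation}\label{claim}
a(f)\leq j\,\norm{Rf}_{L^2(A_j)}^{1/j}\quad\text{whenever }\supp f\subset K_{1/j}\text{ and }\norm{f}_{C^2}\leq1.
\end{equation}
Otherwise choose a counterexample $f_j$ for each $j$. The numbers $a(f_j)$ are positive and bounded, so $N_j=j\log(j/a(f_j))$ tends to infinity. We have
\[\norm{Rf_j}_{L^2(A_j)}\leq e^{-N_j},\qquad a(f_j)=je^{-N_j/j}.\]
The second relation shows that $(G_{f_j})$ is not small on $D$. Theorem \ref{thm:key} then gives a ghost, which contradicts (i). This proves the claim.

Since $G_f(\zeta,1)=\sum_k\int f(x)(x\cdot\zeta)^k\dd x$, Cauchy's inequalities give $|\int f(x)(x\cdot\xi)^k\dd x|\leq a(f)(2\rho|\xi|)^k$. We sum the exponential series and use \eqref{claim}. With $\gamma=1/j$, all $f\in C^2$ supported in $K_{1/j}$ satisfy
\begin{equation}\label{lowC2}
|\hat f(\xi)|\leq je^{2\rho|\xi|}\norm{Rf}_{L^2(A_j)}^\gamma\norm{f}_{C^2}^{1-\gamma}.
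\end{equation}

To pass to $L^2$, choose $\eps\leq1/(2j)$ so small that $A'=\{(\theta,s+t):(\theta,s)\in A_j,\ |t|\leq\eps\}$ lies in $A$. Let $\beta\neq0$ be a real, even, smooth function supported in $|x|\leq\eps/2$. Let $\hat b(\xi)=(1+|\xi|)^{-n-3}$ and $\varphi=b\,(\beta*\beta)$. Then $\varphi$ is continuous and supported in $|x|\leq\eps$. Because $\hat\varphi$ is the convolution of $\hat b$ with a nonzero, nonnegative Schwartz function,
\[c(1+|\xi|)^{-n-3}\leq\hat\varphi(\xi)\leq C(1+|\xi|)^{-n-3}.\]
For $f\in L^2$ supported in $K_\eps$, it follows that $\norm{f*\varphi}_{C^2}\leq C\norm{f}_{L^2}$. Moreover, $R(f*\varphi)(\theta,s)=\int\varphi(y)Rf(\theta,s-y\cdot\theta)\dd y$, so $\norm{R(f*\varphi)}_{L^2(A_j)}\leq C\norm{Rf}_{L^2(A')}$. Applying \eqref{lowC2} to $f*\varphi$ and dividing by $\hat\varphi$ proves (ii).

Assume (ii). To prove \eqref{log} we may take $M=1$ and $\delta$ small. Splitting the frequencies at $|\xi|=T$ gives
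\[\norm{f}_{L^2}\leq Ce^{C_1T}\delta^\gamma+CT^{-\mu}.\]
The choice $T=\frac{\gamma}{2C_1}\log(1/\delta)$ proves (iii).

Assume (iii), and let $f$ be a distribution supported in $K$ with $Rf=0$ on $A$. All sufficiently fine mollifications of $f$ are supported in $K_\eps$ and have zero data on $A'$. Letting $\delta\to0$ in \eqref{log}, we see that they vanish. So $f=0$, and (i) holds.
\end{proof}

\bigskip
\begin{proof}[Proof of Theorem \ref{thm:visible}]
In (a) and (b) we normalize $\norm{f}_{L^2}=1$ and put $\delta=\norm{Rf}_{L^2(A)}>0$. We may assume that $\delta$ is small. Let $\gamma_0$ be the exponent in \eqref{low}.

(a) Write $e=e_{x,\theta,\lambda}$. Then
\[\hat e(\xi)=(2\pi/\lambda)^{n/2}\exp\big(-ix\cdot\xi-|\xi-\lambda\theta|^2/(2\lambda)\big).\]
Parseval's formula and \eqref{low} give
\begin{equation}\label{a1}
|\ip fe|\leq C\exp(C_1\lambda)\,\delta^{\gamma_0}.
\end{equation}
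By \eqref{slice} we also have
\begin{equation}\label{split}
\ip fe=\ip{\chi_ARf}{w}+\ip{(1-\chi_A)Rf}{w},\qquad w=c_n|D_s|^{n-1}Re.
\end{equation}
For $(\omega,s)\in\Xi$ put $a=\omega\cdot\theta$ and $t=s-x\cdot\omega$. Only $|s|\leq\rho$ matters, so $t$ is bounded. We have
\[w(\omega,s)=C\lambda^{-n/2}\exp\big(-\lambda(1-a^2)/2\big)\int|\sigma|^{n-1}\exp\big(i\sigma t-(\sigma-\lambda a)^2/(2\lambda)\big)\dd\sigma.\]
The integral is always $O(\lambda^n)$. If $\pm a\geq1/2$, replacing $|\sigma|^{n-1}$ by $(\pm\sigma)^{n-1}$ changes it by $O(\lambda^n\exp(-\lambda/8))$. The new integral is a derivative of a Gaussian in $t$, and it is $O(\lambda^n\exp(-\lambda t^2/2))$. So in all cases
\[|w|\leq C\lambda^n\big[\exp\big(-\lambda(1-a^2+t^2)/2\big)+\exp(-\lambda/8)\big].\]
The quantity $1-a^2+t^2$ vanishes only at $(\omega,s)=\pm(\theta,x\cdot\theta)$. Hence it has a positive lower bound for $(\omega,s)\notin A$ and $(x,\theta)\in V$. Now \eqref{split} gives
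\begin{equation}\label{a2}
|\ip fe|\leq C\lambda^n\delta+C\exp(-c\lambda).
\end{equation}
We use \eqref{a1} for $\lambda\leq\frac{\gamma_0}{2C_1}\log(1/\delta)$, the bound $|\ip fe|\leq\norm{e}_{L^2}=C\lambda^{-n/4}$ for $\lambda\geq\delta^{-1/(2n)}$, and \eqref{a2} in between. In each range we get a positive power of $\delta$, which proves \eqref{packet}.

(b) There are a bounded open neighborhood $Q'$ of $Q$ and $\eta\in(0,1)$ such that $(\theta,s)\in A$ whenever $|s-x\cdot\theta|\leq\eta$ for some $x\in Q'$. We use the cutoffs of \cite[Section 1.4]{Ho1}. Let $\beta\in C_c^\infty(-\frac12,\frac12)$ be even and nonnegative with integral one, and let $L=e^2\norm{\beta'}_{L^1}/\eta$. For an integer $T\geq n$, let $a_T$ be the convolution of the characteristic function of $[-3LT/2,3LT/2]$ with $T$ copies of $L^{-1}\beta(\cdot/L)$. Then $0\leq a_T\leq1$, $a_T=1$ on $[-LT,LT]$, $a_T=0$ outside $[-2LT,2LT]$, and $|a_T^{(k)}|\leq(\eta e^{-2})^k$ for $k\leq T$.

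Put $b_T(\sigma)=|\sigma|^{n-1}(1-a_T(\sigma))$. By Leibniz' rule, $\norm{b_T^{(T)}}_{L^1}\leq CT^{2n}(\eta e^{-2})^T$. So the convolution kernel of $b_T(D_s)$ is bounded by $Ce^{-T}$ on $|s|\geq\eta$. For $h\in C_c^\infty(Q')$, \eqref{slice} gives
\[\ip fh=\ip{a_T(|D|)f}{h}+c_n\ip{\chi_ARf}{b_T(D_s)Rh}+c_n\ip{(1-\chi_A)Rf}{b_T(D_s)Rh}.\]
By \eqref{low}, the first term is at most $Ce^{C_2T}\delta^{\gamma_0}\norm{h}_{L^2}$. By \eqref{slice}, the second is at most $C\delta\norm{h}_{H^{(n-1)/2}}$. If $(\theta,s)\notin A$, then $s$ has distance at least $\eta$ from $\supp Rh(\theta,\cdot)$. So the third term is at most $Ce^{-T}\norm{h}_{L^1}$.

Choose $T=\lfloor\frac{\gamma_0}{2C_2}\log(1/\delta)\rfloor$, and fix $\chi\in C_c^\infty(Q')$ equal to one on $Q$. We get $\norm{\chi f}_{H^{-(n-1)/2}}\leq C\delta^{\gamma_1}$ for some $\gamma_1\in(0,1)$. Without the normalization, this reads
\[\norm{\chi f}_{H^{-(n-1)/2}}\leq C\norm{Rf}_{L^2(A)}^{\gamma_1}\norm{f}_{L^2}^{1-\gamma_1}.\]
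Interpolation with $\norm{\chi f}_{H^\mu}\leq C\norm{f}_{H^\mu}$ proves \eqref{roi}.

(c) Let $\chi\in C_c^\infty(\intt K)$ equal one near $x$, and put $f_\lambda=\chi e_{x,\theta,\lambda}$. In the notation of (a),
\[|Re_{x,\theta,\lambda}(\omega,s)|=(2\pi/\lambda)^{(n-1)/2}\exp\big(-\lambda(1-a^2+t^2)/2\big).\]
Since $(x,\theta)$ is invisible, $1-a^2+t^2$ has a positive lower bound on $A$. The Radon transform of $(1-\chi)e_{x,\theta,\lambda}$ is exponentially small everywhere. Hence $\norm{Rf_\lambda}_{L^2(A)}\leq Ce^{-c\lambda}$. On the other hand, for large $\lambda$,
\[|\ip{f_\lambda}{e_{x,\theta,\lambda}}|\geq c\lambda^{-n/2},\qquad\norm{f_\lambda}_{L^2(Q)}\geq c\lambda^{-n/4},\qquad\norm{f_\lambda}_{H^\mu}\leq C\lambda^{\mu-n/4}.\]
All assertions follow when $\lambda\to\infty$.
\end{proof}

\bigskip
\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
The set $1+u\Pc$ is closed under multiplication, so it suffices to find an element with maximum modulus less than one on $Z$. Suppose that there is none. Then the constant $1$ has distance one from $u\Pc$ in $C(Z)$. By the Hahn--Banach theorem, there is a measure $\nu$ on $Z$ of norm one and total mass one that annihilates $u\Pc$. Such a measure is positive. (This is the usual construction of a representing measure for a function algebra.) Since $u$ and $v$ are even on $\Xi$, we may take $\nu$ to be even.

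If $l>k\geq0$ and $l-k$ is even, then $s^ke^{il\phi}=v^ku^{(l-k)/2}\in u\Pc$. Because $\nu$ is real and even,
\begin{equation}\label{HL}
\int s^ke^{il\phi}\dd\nu=0\quad\text{if }|l|>k\text{ or }k+l\text{ is odd}.
\end{equation}
The case $k=0$ shows that $\nu=\nu_\theta(\mathrm{d}s)\dd\phi/(2\pi)$ with probability measures $\nu_\theta$ on $[-1,1]$. By \eqref{HL}, $\int s^k\dd\nu_\theta=p_k(\theta)$ for almost every $\theta$, where $p_k$ is a homogeneous polynomial of degree $k$. We have $|p_k|\leq1$ on the circle. Expanding $p_k$ in powers of $\zeta_1\pm i\zeta_2$, we get $|p_k(\zeta)|\leq(k+1)(2|\zeta|)^k$ on $\C^2$.

So $Y=\sum(-i)^kp_k/k!$ is entire of exponential type. For almost every $\theta$ we have $Y(\sigma\theta)=\hat\nu_\theta(\sigma)$, and hence $|Y|\leq1$ on $\R^2$. By the Paley--Wiener--Schwartz theorem, $Y=\hat f$ with $f\in\Ec'(\R^2)$. By \eqref{slice}, $Rf=2\pi\nu$, which is supported in $Z$. The support theorem for convex sets gives $\supp f\subset K$. Since $\hat f(0)=1$, $f$ is a ghost. This contradiction proves the existence of $q$.

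Now let $f\in L^2$ be supported in $K$. On the lines through a point $x$ we have $v=\frac12(x_1+ix_2)+\frac12(x_1-ix_2)u$. So an element $p\in u\Pc$ restricts to a polynomial in $u$ without constant term, and
\begin{equation}\label{annih}
\iint Rf\cdot p\dd s\dd\phi=\int f(x)\int_0^{2\pi}p(\theta,x\cdot\theta)\dd\phi\dd x=0.
\end{equation}
For fixed $x$, the kernel of $B_J$ is a linear combination of functions $s^ke^{il\phi}$ with $k,|l|\leq J$ and $k+l$ even. Thus it lies in $u^{-J}\Pc$. Since $1-\psi_J\in u^{J+1}\Pc$, \eqref{annih} gives
\[B_J(\psi_JRf)=B_JRf=\Pi_Jf.\]
It remains to estimate $B_J(\psi_J(1-\chi_A)Rf)$. The function $(1-\chi_A)Rf$ vanishes outside $Z$, and its $L^1$ norm is at most $C\norm{f}_{L^2}$. On $Z$,
\[|\psi_J|\leq(1+2^{-J})^{J+1}-1\leq CJ2^{-J}.\]
Because $|U_k|\leq k+1$ on $[-1,1]$, the kernel of $B_J$ is bounded by $CJ^4$. This proves the estimate. The last assertion follows since $\Pi_Jf\to f$ in $L^2(\Omega)$.
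\end{proof}

\end{document}
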